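\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{Def}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\V}{\mathcal{V}^*}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Symmetries of polynomials and the reducing subspace problem on the polydisk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:}
We solve the reducing subspace problem for the multiplication operator $M_p$ defined by an arbitrary polynomial $p$ on the Bergman space of the polydisk $\D^d$, in every dimension. It is shown that $M_p$ is irreducible if and only if $p$ is fixed by no nontrivial map that rotates and permutes the coordinates, and that $M_p$ and $M_q$ are unitarily equivalent if and only if $p$ and $q$ differ by such a map. Both results hold on all standard weighted Bergman spaces. On the unweighted space, when $p$ involves every variable, the operators commuting with $M_p$ and $M_p^*$ form the weakly closed span of explicit operators defined by monomial local inverses of $p$. This algebra is a direct sum of matrix algebras of order at most $d!$, and we compute its dimension.

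\section{Introduction}

Write $\D$ for the unit disk and $dA$ for its normalized area measure. For $\lambda>-1$, the weighted Bergman space $L^2_{a,\lambda}(\D^d)$ is formed by the holomorphic functions on $\D^d$ that are square integrable against
$$\prod_{j=1}^d(\lambda+1)(1-|z_j|^2)^\lambda\, dA(z_j).$$
The choice $\lambda=0$ gives the Bergman space $L^2_a(\D^d)$. A bounded holomorphic function $\phi$ acts on these spaces by multiplication, and the resulting operator is written $M_\phi$. A closed subspace \emph{reduces} $M_\phi$ if it is invariant under $M_\phi$ and $M_\phi^*$. Such subspaces are the ranges of the projections in the von Neumann algebra
$$\V(\phi)=\{M_\phi,M_\phi^*\}',$$
and $M_\phi$ is \emph{irreducible} when $\V(\phi)=\C I$.

On the disk, this algebra is understood through \emph{local inverses}, that is, local holomorphic solutions $\rho$ of $\phi\circ\rho=\phi$. Thomson \cite{T} used them to reduce the commutant problem for symbols holomorphic on $\overline{\D}$ to the case of finite Blaschke products. For a finite Blaschke product $B$, Douglas, Sun and Zheng \cite{DSZ} showed that $\V(B)$ has a basis of operators $\E_{[\rho]}$, one for each class of local inverses under analytic continuation. Douglas, Putinar and Wang \cite{DPW} proved that this algebra is abelian. Guo and Huang \cite{GH1} carried the method to thin Blaschke products and obtained geometric criteria for irreducibility; see \cite{GHLZ} for recent progress and \cite{GH2} for a general account. Tikaradze \cite{Ti} and Huang and Zheng \cite{HZ} extended it to $d$-tuples of functions on domains in $\C^d$. In all of this work the generic fiber of the symbol is discrete.

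For one function of $d\ge2$ variables the fibers are hypersurfaces. The local inverses then depend on arbitrary functions, and the method does not apply. Progress has come from computations with special symbols. Monomials on the bidisk were treated by Lu and Zhou \cite{LZ} and by Shi and Lu \cite{SL}. Dan and Huang \cite{DH} determined $\V(z_1^m+z_2^n)$, and Wang, Dan and Huang \cite{WDH} studied $\alpha z_1^m+\beta z_2^n$. Guo and Wang \cite{GW1,GW2} developed the subject for tensor products of weighted shifts, and proved that a quasi-homogeneous polynomial always admits a minimal reducing subspace. To our knowledge, the following question has remained open even on the bidisk:

\medskip
\emph{For which polynomials $p$ does $M_p$ have a nontrivial reducing subspace, and what are these subspaces?}
\medskip

\noindent This paper answers it for every polynomial and every $d$. Let $\Gamma_d$ be the group of maps
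\begin{equation}\label{gamma}
\gamma(z)=(t_1z_{\sigma(1)},\dots,t_dz_{\sigma(d)}),\qquad t\in\T^d,\quad \sigma\ \text{a permutation}.
\end{equation}
These are the automorphisms of $\D^d$ fixing the origin. Theorem \ref{irr} says the following, on each space $L^2_{a,\lambda}(\D^d)$.

\medskip
\emph{$M_p$ is irreducible if and only if the identity is the only $\gamma\in\Gamma_d$ with $p\circ\gamma=p$. The operators $M_p$ and $M_q$ are unitarily equivalent if and only if $q=p\circ\gamma$ for some $\gamma\in\Gamma_d$.}
\medskip

\noindent We also find the whole algebra $\V(p)$. Variables absent from $p$ only contribute a tensor factor of all bounded operators, so suppose that none is absent. Let $g_j$ be the greatest common divisor of the exponents of $z_j$ in $p$. Theorem \ref{geo} shows that on $L_a^2(\D^d)$ only the local inverses of the form
$$\rho(z)=\big(\tau_1z_{\pi(1)}^{g_{\pi(1)}/g_1},\dots,\tau_dz_{\pi(d)}^{g_{\pi(d)}/g_d}\big),\qquad \tau\in\T^d,\quad\pi\ \text{a permutation},$$
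matter: their operators $\E_{[\rho]}$ span a weakly dense subspace of $\V(p)$. Consequently every reducing subspace is an orthogonal sum of minimal ones. The algebra is finite dimensional exactly when the exponents of $p$ span $\mathbb R^d$, and its dimension is then the number of classes $[\rho]$, as in the theorem of Douglas, Sun and Zheng. The weighted spaces and finite families of polynomials are covered by Proposition \ref{struct} and Corollary \ref{tuple}.

The main idea is to recover the missing functions from the adjoint. The operator $e^{-kp}M_p^*e^{kp}$ has a formal expansion in powers of $1/k$ whose coefficients are differential operators. We prove that a member of $\V(p)$ commutes with each coefficient on a nonzero ideal of polynomials. Commutators of the coefficients give so many rational functions that Galois theory can take the place of analytic continuation. Conjugation by an exponential is the usual WKB device, and our use of L\"uroth's theorem follows the classical treatment of Ritt's decomposition theory \cite{Ri}. The proofs use none of the earlier results on reducing subspaces.

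Section 2 gathers algebraic properties of a class of polynomials, called reduced, to which the problem can be brought. Section 3 constructs the differential operators. In Section 4 we represent the operators that intertwine two reduced polynomials and their adjoints. Section 5 treats irreducibility and unitary equivalence. Section 6 describes $\V(p)$ by local inverses and gives examples.

\section{Some properties of reduced polynomials}

This section fixes the algebraic notation and proves two lemmas on which the representation in Section 4 rests.

For $p=\sum a_\alpha z^\alpha$, let $\supp p=\{\alpha:a_\alpha\ne0\}$. For $\gamma$ as in (\ref{gamma}), put $C_\gamma f=f\circ\gamma$. Define $\sigma\alpha$ by $(\sigma\alpha)_{\sigma(j)}=\alpha_j$, so that $C_\gamma z^\alpha=t^\alpha z^{\sigma\alpha}$.

\begin{Def}
A polynomial $p$ in $d$ variables is \emph{reduced} if
\begin{itemize}
\item[(R1)] for each $j$, the integers $\alpha_j$, $\alpha\in\supp p$, have greatest common divisor $1$;
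\item[(R2)] for $i\ne j$, there is an $\alpha\in\supp p$ with $\alpha_i\ne\alpha_j$.
\end{itemize}
\end{Def}

Let $p$ be reduced. With $\theta_j=z_j\,\partial/\partial z_j$, set
$$p^\sharp=\sum \overline{a_\alpha}\,z^{-\alpha},\qquad p_j=\theta_jp,\qquad X_j=\frac1{p_j}\,\theta_j,\qquad u_j=X_jp^\sharp .$$
By (R1), neither $p_j$ nor $u_j$ is the zero function. Note that $X_jp=1$.

\begin{lem}\label{distinct}
The rational functions $u_1,\dots,u_d$ are pairwise distinct.
\end{lem}
\begin{proof}
For $i\ne j$ we have
\begin{equation}\label{jac}
p_ip_j(u_i-u_j)=\sum_{\alpha,\beta\in\supp p}a_\alpha\overline{a_\beta}\,(\alpha_i\beta_j-\alpha_j\beta_i)\,z^{\alpha-\beta}.
\end{equation}
By (R1) and (R2), the functions $\alpha\mapsto\alpha_i$ and $\alpha\mapsto\alpha_j$ on $\supp p$ are not proportional. Hence some real linear combination $v$ of them takes both signs on $\supp p$. Perturb $v$ to a linear form on $\mathbb R^d$ that is injective on $\supp p$, and let $\alpha$ and $\beta$ be its maximum and minimum points there. If the perturbation is small, then $v(\alpha)>0>v(\beta)$. The vectors $(\alpha_i,\alpha_j)$ and $(\beta_i,\beta_j)$ have nonnegative entries, so they must be linearly independent. No other pair in $\supp p$ has difference $\alpha-\beta$. Thus $z^{\alpha-\beta}$ has a nonzero coefficient in (\ref{jac}).
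\end{proof}

Lemma \ref{distinct} will be combined with a familiar fact on linear recurrences.

\medskip
\noindent\textbf{(E)} \emph{Let $h_1,\dots,h_n$ be distinct nonzero elements of a field of characteristic zero, and let $\phi_i$ be polynomials over that field. If $\sum_i\phi_i(m)h_i^m=0$ for all integers $m\ge1$, then every $\phi_i$ is zero.}
\medskip

The second lemma says that certain plane curves determine their own parametrization.

\begin{lem}\label{luroth}
Let $\Omega$ be an algebraically closed field of characteristic zero. For $i=1,2$, let $\Phi_i\in\Omega[x]$ have exponents with greatest common divisor $1$, let $\Psi_i\in\Omega[x^{-1}]$ be nonconstant, and let $\tau_i\in\Omega[[s]]$ be a nonconstant series with constant term $1$. If
$$\Phi_1(\tau_1)=\Phi_2(\tau_2)\quad\text{and}\quad\Psi_1(\tau_1)=\Psi_2(\tau_2),$$
then $\tau_1=\tau_2$.
\end{lem}
\begin{proof}
By L\"uroth's theorem, $\Omega(\Phi_i,\Psi_i)=\Omega(y)$ for some rational function $y(x)$. Since $\Phi_i$ is a function of $y$ whose only pole is $\infty$, the fiber of $y$ through $\infty$ is a single point. Using $\Psi_i$, we see that the same holds at $0$. After composing $y$ with a M\"obius map, we have $y=x^g$. Then $g$ divides all exponents of $\Phi_i$, so $g=1$ and $\Omega(\Phi_i,\Psi_i)=\Omega(x)$.

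Each $\tau_i$ is transcendental over $\Omega$, and the hypothesis now gives $\Omega(\tau_1)=\Omega(\tau_2)$. So $\tau_2=\mu(\tau_1)$ for a M\"obius map $\mu$, and $\Phi_1=\Phi_2\circ\mu$, $\Psi_1=\Psi_2\circ\mu$. Comparing poles shows that $\mu$ fixes $\infty$ and $0$. Comparing constant terms shows that it fixes $1$. Hence $\mu$ is the identity.
\end{proof}

Finally, let $\Lambda$ be the subgroup of $\Z^d$ generated by $\supp p$, and put $R=\C[z_1,\dots,z_d]$. For a coset $\chi\in\Z^d/\Lambda$, let $R_\chi$ be the span of the monomials $z^n$ with $n\in\chi\cap\Z_+^d$. The sum of the points of $\supp p$ has all its coordinates positive. Hence each $R_\chi$ is nonzero, and each power of $z_1\cdots z_d$ divides a monomial in $R_0$.

The algebra $R_0$ is finitely generated, by Gordan's lemma. Its fraction field $K$ is generated by the $z^\alpha$ with $\alpha\in\supp p$. It contains $p$, $p^\sharp$, $p_j$ and $u_j$, and it is stable under each $\theta_j$. Put $K_\chi=KR_\chi$. This is a one-dimensional vector space over $K$, and $K_\chi\cap R=R_\chi$.

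\section{Differential operators arising from $M_p^*$}

Here we attach a sequence of differential operators to $M_p^*$, and show that they pass through every operator intertwining both $M_p$ and $M_p^*$. The reduction in Section 5 requires a class of weights wider than the Bergman weights.

\begin{Def}\label{adm}
A \emph{weight} is a tuple $w=(w_1,\dots,w_d)$ of positive sequences on $\Z_+$ with $w_j(0)=1$. It is \emph{admissible} if $w_j(n)/w_j(n-1)=r_j(n)$ for $n\ge1$, where $r_j$ is a real rational function such that
\begin{itemize}
\item[(W1)] $r_j(x)=1-\kappa_j/x+O(x^{-2})$ at infinity, with $\kappa_j\ne0$;
\item[(W2)] the largest real number that is a zero or a pole of $r_j$ lies in $[0,1)$.
\end{itemize}
\end{Def}

Let $H_w$ be the Hilbert space with orthogonal basis $z^n$, $n\in\Z_+^d$, and $\|z^n\|^2=\prod_j w_j(n_j)$. Its members are holomorphic on $\D^d$, and norm convergence implies locally uniform convergence. It contains all entire functions, and polynomials are bounded multipliers of it. The space $L^2_{a,\lambda}(\D^d)$ corresponds to $r_j(x)=x/(x+\lambda+1)$.

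For $\alpha\in\Z_+^d$, put
$$W_\alpha(x)=\prod_{j=1}^d\prod_{i=0}^{\alpha_j-1}r_j(x_j-i).$$
Then $M_{z^\alpha}^*z^n=W_\alpha(n)z^{n-\alpha}$ if $n\ge\alpha$ coordinatewise, and $M_{z^\alpha}^*z^n=0$ otherwise.

The denominators can be cleared on either side. Let $b=\sum b_\alpha z^\alpha$ have degree at most $N$ in each variable, and let $e_j$ be the monic denominator of $r_j$. Set
$$Q(x)=\prod_{j}\prod_{i=0}^{N-1}e_j(x_j-i),\qquad T(x)=\prod_j\prod_{i=1}^N(x_j+i)\,e_j(x_j+i).$$
For $\alpha\in\supp b$, the functions $Q_\alpha(x)=W_\alpha(x)Q(x)$ and $T_\alpha(x)=T(x-\alpha)W_\alpha(x)$ are polynomials. They have the same terms of top degree as $Q$ and $T$, respectively. Moreover, $T_\alpha(n)=0$ if $n\in\Z_+^d$ and $n\not\ge\alpha$. Define
$$B=\sum\overline{b_\alpha}\,z^{-\alpha}Q_\alpha(\theta),\qquad A=\sum\overline{b_\alpha}\,z^{-\alpha}T_\alpha(\theta),$$
and abbreviate $Q(\theta)$ and $T(\theta)$ to $Q$ and $T$. Checking on monomials and summing Taylor series, we get
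\begin{align}
M_b^*Qh&=Bh&&\text{for entire $h$ divisible by }(z_1\cdots z_d)^N,\label{right}\\
TM_b^*f&=Af&&\text{for all }f\in H_w.\label{left}
\end{align}

Now fix a reduced polynomial $p$. Let $\M$ be the field of meromorphic functions on $\D^d$, and let $\mathcal D=\M[\theta_1,\dots,\theta_d]$ be the ring of differential operators over it. Let $\mathcal D_K$ be the subring with coefficients in $K$. For $E\in\mathcal D$, the operator
$$\widehat E=e^{-kp}Ee^{kp}$$
is a polynomial in $k$, obtained by replacing each $\theta_j$ with $\widehat\theta_j=\theta_j+kp_j$. We regard it as an element of the ring $\mathcal D((k^{-1}))$ of formal Laurent series in the central variable $k^{-1}$.

A series whose leading coefficient is a nonzero function is invertible in this ring. Hence every rational function of $\widehat\theta_j$ is defined, and all these elements commute with one another. Put
\begin{equation}\label{defD}
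\bD=\sum_\alpha\overline{a_\alpha}\,z^{-\alpha}W_\alpha(\widehat\theta)=\sum_{m\ge0}k^{-m}D_m .
\end{equation}
Each $D_m$ lies in $\mathcal D_K$. If $Q,T,A,B$ are formed with $b=p$, then
\begin{equation}\label{fractions}
\bD\,\widehat Q=\widehat B,\qquad \widehat T\,\bD=\widehat A.
\end{equation}

Only the leading parts of the $D_m$ are needed. Let $\F_\ell$ consist of the series $\sum_{m\ge \ell}k^{-m}E_m$ in which $E_m$ has order at most $m-\ell$. Then $\F_\ell\F_{\ell'}\subseteq\F_{\ell+\ell'}$, and $[\F_\ell,h]\subseteq\F_{\ell+1}$ for $h\in\M$. The element $\Xi_j=\widehat\theta_j^{\,-1}=(k+X_j)^{-1}p_j^{-1}$ belongs to $\F_1$, and
\begin{equation}\label{xi}
\Xi_j^\ell\equiv p_j^{-\ell}\sum_{m\ge0}\binom{-\ell}{m}k^{-\ell-m}X_j^m\pmod{\F_{\ell+1}}.
\end{equation}
By (W1), $W_\alpha(\widehat\theta)\equiv1-\sum_j\alpha_j\kappa_j\Xi_j$ modulo $\F_2$. Therefore
\begin{equation}\label{lead}
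\bD\equiv p^\sharp+\sum_j\kappa_j\,(\theta_jp^\sharp)\,\Xi_j\pmod{\F_2}.
\end{equation}
In other words, $D_0=p^\sharp$, and $D_{m+1}-(-1)^m\sum_j\kappa_ju_jX_j^m$ has order less than $m$ (it is zero for $m=0$).

Write $\delta(E)=Ep^\sharp-p^\sharp E$, so that $\delta(X_j)=u_j$. If $E=\sum_j b_jX_j^m$ up to terms of order less than $m$, then
\begin{equation}\label{comm}
\delta^m(E)=m!\sum_jb_ju_j^m,\qquad \delta^{m-1}(E)-m!\sum_jb_ju_j^{m-1}X_j\in\M,
\end{equation}
where $m\geq1$ in the second formula.

From here to the end of Section 4, $q$ is a second reduced polynomial, in $d'$ variables, and $w'$ is an admissible weight in $d'$ variables. Objects attached to $(q,w')$ carry a prime. Let $\mathcal I(p,q)$ be the space of bounded operators $S:H_w\to H_{w'}$ with
$$SM_p=M_qS\quad\text{and}\quad SM_p^*=M_q^*S.$$
Such an operator is determined by its restriction to any nonzero ideal.

\begin{lem}\label{faithful}
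If $S\in\mathcal I(p,q)$ vanishes on $bR$ for some nonzero polynomial $b$, then $S=0$.
\end{lem}
\begin{proof}
We have $SM_b=0$, so $M_b^*$ vanishes on the range of $S^*$. Let $f$ be in this range. Since $M_pS^*=S^*M_q$, the function $e^{kp}f$ is also in it for each $k\in\C$. By (\ref{left}), $A(e^{kp}f)=0$, that is, $\widehat Af=0$. If $x_1^{m_1}\cdots x_d^{m_d}$ is the top term of $T$, then the coefficient of $k^{m_1+\dots+m_d}$ in $\widehat Af$ is $b^\sharp p_1^{m_1}\cdots p_d^{m_d}f$. Hence $f=0$.
\end{proof}

Fix $S\in\mathcal I(p,q)$. For $D\in\mathcal D_K$ and $D'\in\mathcal D_{K'}$, write $D\sim D'$ if there is a nonzero $b\in R_0$ such that
$$D(bR)\subseteq R\quad\text{and}\quad SDf=D'Sf\ \text{ for all } f\in bR .$$
We shall often use the following observation.

\medskip
\noindent\textbf{(I)} \emph{Given $D\in\mathcal D_K$ and a nonzero $b\in R_0$, there is a nonzero $b_1\in R_0$ with $D(b_1R)\subseteq bR$.}
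\medskip

\noindent Indeed, if $D$ has order $m$ and $a\in R_0$ is a common denominator of its coefficients, one can take $b_1=(ab)^{m+1}$. It follows from (I) that $\sim$ is compatible with sums and products. Clearly $p\sim q$.

\begin{prop}\label{key}
For every $m\ge0$, we have $D_m\sim D_m'$.
\end{prop}
\begin{proof}
Form $Q,B$ from $(p,w)$ and $T',A'$ from $(q,w')$. Choose a monomial $b_0\in R_0$ divisible by $(z_1\cdots z_d)^N$. For $h\in b_0R$, both $\widehat Qh$ and $\widehat Bh$ lie in $R[k]$. Applying (\ref{right}) to $e^{kp}h$, with $k\in\C$, gives
$$M_p^*\big(e^{kp}\,\widehat Qh\big)=e^{kp}\,\widehat Bh .$$
Apply $S$ to obtain
$$M_q^*\big(e^{kq}\,S\widehat Qh\big)=e^{kq}\,S\widehat Bh .$$
Next apply $T'$ and use (\ref{left}). This yields $\widehat{A'}S\widehat Qh=\widehat{T'}S\widehat Bh$. Both sides are polynomials in $k$, so the identity holds in $\M'[k]$, with $S$ acting on coefficients. By (\ref{fractions}) and the invertibility of $\widehat{T'}$,
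\begin{equation}\label{formal}
\bD'\,S\widehat Qh=S\widehat Bh\qquad\text{in }\M'((k^{-1})).
\end{equation}
By linearity, (\ref{formal}) remains true for $h\in b_0R[k^{-1}]$.

Let $\ell$ be the total degree of $Q$. Then $\widehat Q$ and $\widehat B$ have degree at most $\ell$ in $k$. Write $\widehat Q^{-1}=\sum_{i\ge0} k^{-i}E_i$ with $E_i\in\mathcal D_K$. By (I), there is a nonzero $b\in R_0$ such that $E_i(bR)\subseteq b_0R$ for $i\le m+\ell$. For $f\in bR$, take $h=\sum_{i\le m+\ell}k^{-i}E_if$. Then
$$\widehat Qh=f+O(k^{-m-1}),\qquad \widehat Bh=\bD f+O(k^{-m-1}),$$
and all coefficients of the left sides belong to $R$. In particular $D_mf\in R$. The series $\bD'$ contains no positive power of $k$. So the coefficient of $k^{-m}$ in (\ref{formal}) reads $D_m'Sf=SD_mf$.
\end{proof}

\section{Representation for intertwining operators}

The goal of this section is the following theorem, from which all our results are derived. Let $\Gamma(p,q)$ be the set of $\gamma\in\Gamma_d$ such that
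$$p\circ\gamma=q\quad\text{and}\quad w'_{\sigma(j)}=w_j\ \text{ for all }j ;$$
it is empty by convention if $d\ne d'$. For $\gamma\in\Gamma(p,q)$, the operator $C_\gamma$ is a unitary in $\mathcal I(p,q)$. Let $P_\chi$ be the projection of $H_w$ onto the closure of $R_\chi$. It commutes with $M_p$ and $M_p^*$.

\begin{thm}\label{core}
Let $p,q$ be reduced polynomials and let $w,w'$ be admissible weights. For $S\in\mathcal I(p,q)$ and $\chi\in\Z^d/\Lambda$, the operator $SP_\chi$ is a finite linear combination of operators $C_\gamma P_\chi$ with $\gamma\in\Gamma(p,q)$. Consequently, $\mathcal I(p,q)$ is the weakly closed linear span of $\{C_\gamma:\gamma\in\Gamma(p,q)\}$.
\end{thm}

The proof needs some preparation. Assume that $S\ne0$, and put
$$L=\{h\in K:\ h\sim h'\text{ for some }h'\in K'\}.$$
By Lemma \ref{faithful}, if $h\sim h'$, then $h=0$ exactly when $h'=0$. If $h\ne0$ and the relation $h\sim h'$ holds on $bR$, then $h^{-1}\sim h'^{-1}$ holds on $hbR$. Thus $L$ is a field, and $\iota(h)=h'$ defines an embedding $\iota:L\to K'$ over $\C$.

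Proposition \ref{key} gives $p^\sharp\sim q^\sharp$, and hence $\delta^i(D_m)\sim\delta'^{\,i}(D'_m)$ for all $i,m$. For $m\ge1$, set
$$\Sigma_m=\sum_j\kappa_ju_j^m,\qquad V_m=\sum_j\kappa_ju_j^mX_j.$$
By (\ref{lead}) and (\ref{comm}), we have $\Sigma_m\sim\Sigma_m'$, and $V_m+v_m\sim V_m'+v_m'$ for some functions $v_m\in K$, $v'_m\in K'$. Taking the commutator of the last relation with $h\sim\iota(h)$, we conclude that
\begin{equation}\label{field}
\begin{gathered}
\iota(p)=q,\qquad\iota(p^\sharp)=q^\sharp,\qquad\iota(\Sigma_m)=\Sigma_m',\\
V_mL\subseteq L,\qquad \iota V_m=V_m'\,\iota\ \text{ on }L.
\end{gathered}
\end{equation}

Let $\Omega$ be an algebraically closed extension of $K'$ of infinite transcendence degree. Recall that an embedding over $\C$ of a subfield $F\subseteq K$ into $\Omega$ extends to $K$. An element of $K$ with only finitely many images under these extensions is algebraic over $F$, and an element with only one image belongs to $F$.

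\begin{prop}\label{galois}
We have $d=d'$ and $[K:L]<\infty$. Every embedding $\psi:K\to\Omega$ extending $\iota$ has the form $\psi(h)=h\circ\gamma$, where $\gamma\in\Gamma_d$ satisfies $p\circ\gamma=q$ and $\kappa'_{\sigma(j)}=\kappa_j$ for all $j$.
\end{prop}
\begin{proof}
\emph{Step 1.} Let $\psi$ extend $\iota$. By (\ref{field}),
$$\sum_j\kappa_j\psi(u_j)^m=\sum_j\kappa_j'(u_j')^m,\qquad m\ge1 .$$
Lemma \ref{distinct} and (E) show that $d=d'$, and that there is a unique permutation $\sigma$ with $\psi(u_j)=u'_{\sigma(j)}$ and $\kappa_j=\kappa'_{\sigma(j)}$. Since $\psi$ was arbitrary, each $u_j$ is algebraic over $L$. So $F=L(u_1,\dots,u_d)$ is a finite extension of $L$, and $\psi(F)\subseteq K'$.

Derivations extend uniquely to algebraic extensions in characteristic zero. Hence $V_mF\subseteq F$ and $\psi V_m=V'_m\psi$ on $F$. The matrix $(\kappa_ju_j^m)_{1\le m,j\le d}$ is invertible over $F$. It follows that
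\begin{equation}\label{Xj}
X_jF\subseteq F,\qquad \psi X_j=X'_{\sigma(j)}\psi\ \text{ on }F.
\end{equation}

\emph{Step 2.} We show that (\ref{Xj}) also holds for $\theta_j$. Fix $j$ and write
$$\Phi(x)=p(z_1,\dots,xz_j,\dots,z_d),\qquad \Psi(x)=p^\sharp(z_1,\dots,xz_j,\dots,z_d).$$
Thus $\Phi\in K[x]$ and $\Psi\in K[x^{-1}]$. The formal flow $\exp(sX_j)$ is a ring homomorphism from $\C(z)$ to $\C(z)[[s]]$. It fixes $z_i$ for $i\ne j$ and sends $z_j$ to $z_j\tau$, where
$$\tau=1+s/p_j+\cdots\in K[[s]].$$
Consequently,
$$\Phi(\tau)=\exp(sX_j)p,\qquad\Psi(\tau)=\exp(sX_j)p^\sharp .$$
Define $\Phi',\Psi',\tau'$ in the same way from $q$ and the index $\sigma(j)$. Applying $\psi$ to all coefficients, and using (\ref{field}) and (\ref{Xj}), we get
$$(\psi\Phi)(\psi\tau)=\Phi'(\tau'),\qquad(\psi\Psi)(\psi\tau)=\Psi'(\tau').$$
By (R1), Lemma \ref{luroth} applies, and $\psi\tau=\tau'$. The coefficient of $s$ gives $\psi(p_j)=q_{\sigma(j)}$, where $q_i=\theta'_iq$.

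All extensions of $\psi|_F$ have the same permutation $\sigma$, so they agree on $p_j$. Therefore $p_j\in F$. Since $\theta_j=p_jX_j$, we obtain
\begin{equation}\label{thetaj}
\theta_jF\subseteq F,\qquad\psi\theta_j=\theta'_{\sigma(j)}\psi\ \text{ on }F.
\end{equation}

\emph{Step 3.} Write $q=\sum a'_\alpha z^\alpha$. Any single term of $p$ or $p^\sharp$ can be extracted by an interpolating polynomial in $\theta_1,\dots,\theta_d$. This polynomial can be chosen to extract also the corresponding term of $q$ or $q^\sharp$, after the variables are permuted by $\sigma$. By (\ref{thetaj}), all terms of $p$ lie in $F$, and for every $\alpha\in\Z_+^d$,
$$\psi(a_\alpha z^\alpha)=a'_{\sigma\alpha}z^{\sigma\alpha},\qquad \psi(\overline{a_\alpha}\,z^{-\alpha})=\overline{a'_{\sigma\alpha}}\,z^{-\sigma\alpha}.$$
Thus $F=K$, and multiplying the two identities gives $|a_\alpha|=|a'_{\sigma\alpha}|$. It follows that $\psi(z^\alpha)/z^{\sigma\alpha}$ is a unimodular constant for $\alpha\in\supp p$, and hence for all $\alpha\in\Lambda$. This character of $\Lambda$ extends to a character $\alpha\mapsto t^\alpha$ of $\Z^d$. The map $\gamma$ defined by $t$ and $\sigma$ has the required properties.
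\end{proof}

One more lemma is needed to identify the coefficients in the representation. We prove it after the theorem.

\begin{lem}\label{gauge}
Let $\bD$ and $\bD'$ be the series attached to the same reduced polynomial $p$ and to admissible weights $w$ and $w'$ with $\kappa_j=\kappa'_j$ for all $j$. Suppose that $c\in\M$ is nonzero and that, for some coset $\chi$,
$$c\,\bD f=\bD'(cf),\qquad f\in K_\chi .$$
Then $c$ is constant and $w=w'$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{core}]
We may assume $S\ne0$. Put $n=[K:L]$. Let $\psi_1,\dots,\psi_n$ be the extensions of $\iota$, induced by $\gamma_1,\dots,\gamma_n$ as in Proposition \ref{galois}. Each $\psi_i$ maps $K$ onto $K'$ and $R_0$ onto $R_0'$. Hence $K/L$ is Galois, and its group $\{\psi_1^{-1}\psi_i\}$ preserves $R_0$.

By Noether's theorem on invariants of finite groups, the algebra $\mathcal A=R_0\cap L$ is finitely generated. Each nonzero element of $R_0$ divides in $R_0$ a nonzero element of $\mathcal A$, namely its norm. In particular, $L$ is the fraction field of $\mathcal A$. Choose a nonzero $b\in R_0$ such that the relation $a\sim\iota(a)$ holds on $bR$ for every $a$ in a finite generating set of $\mathcal A$. Since $bR$ is an $\mathcal A$-module,
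$$S(af)=\iota(a)Sf,\qquad a\in\mathcal A,\ f\in bR .$$

Fix $\chi$. For $f\in K_\chi$, choose a nonzero $a\in\mathcal A$ with $af\in bR$, and put $\widetilde Sf=\iota(a)^{-1}S(af)$. This does not depend on $a$. It defines an additive map $\widetilde S:K_\chi\to\M'$ with $\widetilde S(hf)=\iota(h)\widetilde Sf$ for $h\in L$. Since $\dim_LK_\chi=n$, the maps with these properties form an $n$-dimensional space over $\M'$. The maps $f\mapsto f\circ\gamma_i$ belong to it, and they are linearly independent by Dedekind's theorem on distinct embeddings. So there are $c_1,\dots,c_n\in\M'$ with
\begin{equation}\label{rep}
Sf=\sum_{i=1}^nc_i\,f\circ\gamma_i,\qquad f\in bR_\chi .
\end{equation}

Next we show that each term of (\ref{rep}) intertwines $D_m$ and $D'_m$. Let $\bD^{(i)}$ be the series attached to $q$ and to the weight $w^{(i)}$ given by $w^{(i)}_{\sigma_i(j)}=w_j$, where $\sigma_i$ is the permutation of $\gamma_i$. From (\ref{defD}) and $p\circ\gamma_i=q$, we have $(D_mf)\circ\gamma_i=D_m^{(i)}(f\circ\gamma_i)$. Fix $m$, and consider the differential operators $E_i=c_iD_m^{(i)}-D_m'c_i$. By Proposition \ref{key}, (\ref{rep}) and (I), there is a nonzero $b_1\in R_0$ such that
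\begin{equation}\label{sumE}
\sum_iE_i(f\circ\gamma_i)=0,\qquad f\in b_1R_\chi .
\end{equation}

Now let $f\in K_\chi$ be arbitrary. Take a nonzero $h\in R_0$ for which the functions $h_i=h\circ\gamma_i$ are pairwise distinct. After multiplying $h$ by a nonzero element of $\mathcal A$, we may also assume that $hf\in b_1R_\chi$. Applying (\ref{sumE}) to $h^\nu f$ gives
$$\sum_i\phi_i(\nu)h_i^\nu=0\quad(\nu\ge1),\qquad\text{where }\ \phi_i(\nu)=h_i^{-\nu}E_i\big(h_i^\nu\cdot f\circ\gamma_i\big).$$
Each $\phi_i$ is a polynomial in $\nu$ over $\M'$. By (E), $E_i(f\circ\gamma_i)=\phi_i(0)=0$.

Thus $c_i\bD^{(i)}f=\bD'(c_if)$ for all $f\in K'_{\sigma_i\chi}$. If $c_i\ne0$, Lemma \ref{gauge} shows that $c_i$ is constant and $w^{(i)}=w'$, so that $\gamma_i\in\Gamma(p,q)$. The operator
$$\Big(S-\sum_{c_i\ne0}c_iC_{\gamma_i}\Big)P_\chi$$
therefore belongs to $\mathcal I(p,q)$. It vanishes on $bR$, because $P_\chi(bR)=bR_\chi$. By Lemma \ref{faithful} it is zero, which is the first assertion.

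For the second, note that $S=\sum_\chi SP_\chi$ strongly. Moreover, $P_\chi$ is the integral of the rotations $C_t$ against a character, taken over the compact group $\{t\in\T^d:t^\alpha=1\text{ for all }\alpha\in\Lambda\}$. These rotations fix $p$. So $C_\gamma P_\chi$ lies in the stated weakly closed span.
\end{proof}

\begin{proof}[Proof of Lemma \ref{gauge}]
We begin with a claim.

\medskip
\noindent\textbf{Claim.} \emph{Suppose $\mathbf E\equiv\sum_jb_j\Xi_j^\ell$ modulo $\F_{\ell+1}$, where $\ell\ge1$ and $b_j\in\M$. If $\mathbf E$ annihilates $K_\chi$, then all $b_j$ are zero.}
\medskip

\noindent Let $E$ be the coefficient of $k^{-\ell-m}$ in $\mathbf E$. Since $p^\sharp K_\chi\subseteq K_\chi$, the operator $\delta^m(E)$ annihilates $K_\chi$. By (\ref{xi}) and (\ref{comm}), it is multiplication by
$$\binom{-\ell}{m}\,m!\sum_jb_jp_j^{-\ell}u_j^m .$$
So this function is zero for every $m$. The claim follows from Lemma \ref{distinct} and (E).

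Formula (\ref{defD}) makes sense for any rational functions $r_j$ with value $1$ at infinity. Suppose $\widetilde r_j(x)-r_j(x)=\varepsilon_jx^{-\ell}+O(x^{-\ell-1})$ for all $j$. Then $\widetilde W_\alpha(\widehat\theta)-W_\alpha(\widehat\theta)\equiv\sum_j\alpha_j\varepsilon_j\Xi_j^\ell$ modulo $\F_{\ell+1}$, and hence
\begin{equation}\label{diff}
\widetilde\bD-\bD\equiv-\sum_j\varepsilon_j\,(\theta_jp^\sharp)\,\Xi_j^\ell\pmod{\F_{\ell+1}}.
\end{equation}
Since $\kappa_j=\kappa'_j$, this applies to $\widetilde r_j=r_j'$ with $\ell=2$. Put $\eta_j=\theta_jc/c$. Then
$$c^{-1}\Xi_jc=(\widehat\theta_j+\eta_j)^{-1}\equiv\Xi_j-\eta_j\Xi_j^2\pmod{\F_3},$$
while conjugation by $c$ fixes each element of $\F_2$ modulo $\F_3$. Using (\ref{lead}) for $\bD'$, we find
$$c^{-1}\bD'c-\bD\equiv-\sum_j(\theta_jp^\sharp)(\kappa_j\eta_j+\varepsilon_j)\,\Xi_j^2\pmod{\F_3}.$$
By the claim, $\theta_jc=\mu_jc$ with the constants $\mu_j=-\varepsilon_j/\kappa_j$. As $c$ is single-valued and meromorphic on $\D^d$, each $\mu_j$ is an integer, and $c$ is a constant multiple of $z^\mu$.

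Now $c^{-1}\bD'c$ is the series attached to the functions $\widetilde r_j(x)=r_j'(x+\mu_j)$. If some $\widetilde r_j$ differed from $r_j$, we could apply (\ref{diff}) with an $\ell\ge1$ for which not all $\varepsilon_j$ vanish. This would contradict the claim. So $r'_j(x+\mu_j)=r_j(x)$ for all $j$. By (W2), the integer $\mu_j$ satisfies $|\mu_j|<1$. Therefore $\mu=0$ and $w=w'$.
\end{proof}

\section{Irreducibility and unitary equivalence of $M_p$}

We now pass to arbitrary polynomials. All operators in this section act on $L^2_{a,\lambda}(\D^d)$, for a fixed $\lambda>-1$.

\begin{thm}\label{irr}
Let $p$ and $q$ be polynomials on $\C^d$.
\begin{itemize}
\item[(1)] $M_p$ is irreducible if and only if no $\gamma\in\Gamma_d$ other than the identity satisfies $p\circ\gamma=p$.
\item[(2)] $M_p$ is unitarily equivalent to $M_q$ if and only if $q=p\circ\gamma$ for some $\gamma\in\Gamma_d$.
\end{itemize}
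\end{thm}

Before the proof, we split $M_p$ into pieces to which Theorem \ref{core} applies. Suppose that $p$ involves every variable, and let
$$g_j=\gcd\{\alpha_j:\alpha\in\supp p\}.$$
Call $i$ and $j$ equivalent if $\alpha_i/g_i=\alpha_j/g_j$ for all $\alpha\in\supp p$. Let $J_1,\dots,J_e$ be the equivalence classes, and put $y_l=\prod_{j\in J_l}z_j^{g_j}$. Then
$$p=p_{\red}(y_1,\dots,y_e)$$
with $p_\red$ reduced. Let $\mathcal N$ be the set of $\nu\in\Z_+^d$ such that no $y_l$ divides $z^\nu$. Each monomial is uniquely of the form $z^\nu y^m$ with $\nu\in\mathcal N$ and $m\in\Z_+^e$. So the space is the orthogonal sum of the reducing subspaces
$$H^\nu=\overline{z^\nu\,\C[y]},\qquad\nu\in\mathcal N .$$
The map $f\mapsto z^\nu f(y)/\|z^\nu\|$ identifies $H^\nu$ with $H_{w^\nu}$ and $M_p|_{H^\nu}$ with $M_{p_\red}$. Here $w^\nu$ is the weight in $e$ variables with ratios
\begin{equation}\label{ratios}
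r^\nu_l(x)=\prod_{j\in J_l}\ \prod_{i=0}^{g_j-1}\frac{g_jx+\nu_j-i}{g_jx+\nu_j-i+\lambda+1}.
\end{equation}

This weight is admissible. Indeed, (W1) holds with $\kappa_l=(\lambda+1)|J_l|$. Each denominator in (\ref{ratios}) vanishes strictly to the left of the zero of its numerator. So the largest real zero or pole of $r_l^\nu$ is the zero
\begin{equation}\label{zero}
1-\min_{j\in J_l}\frac{\nu_j+1}{g_j}.
\end{equation}
It lies in $[0,1)$ because $\nu_j<g_j$ for some $j\in J_l$.

Applying Theorem \ref{core} to each block $H^\nu\to H^{\nu'}$ of an operator in $\V(p)$ gives the following description.

\begin{prop}\label{struct}
Suppose that $p$ involves every variable. Consider the triples $(\gamma,\nu,\nu')\in\Gamma_e\times\mathcal N\times\mathcal N$ such that
$$p_\red\circ\gamma=p_\red\quad\text{and}\quad w^{\nu'}_{\sigma(l)}=w_l^\nu\ \text{ for all }l .$$
Let $U_{\gamma,\nu,\nu'}$ be the partial isometry that vanishes on $(H^\nu)^\perp$ and satisfies
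$$U_{\gamma,\nu,\nu'}\ \frac{z^\nu f(y)}{\|z^\nu\|}=\frac{z^{\nu'}f(\gamma(y))}{\|z^{\nu'}\|}.$$
Then $\V(p)$ is the weakly closed linear span of these operators.
\end{prop}

\begin{proof}[Proof of Theorem \ref{irr}]
(1) If $p\circ\gamma=p$ and $\gamma$ is not the identity, then $C_\gamma$ is a nonscalar unitary in $\V(p)$. Conversely, suppose there is no such $\gamma$. A failure of (R1) at $j$ would allow a nontrivial rotation of $z_j$ fixing $p$. A failure of (R2) would allow opposite rotations of $z_i$ and $z_j$. So $p$ is reduced, and Theorem \ref{core} gives $\V(p)=\C I$.

(2) Sufficiency is clear. Let $U$ be a unitary with $UM_p=M_qU$. We may assume that $p$ and $q$ are nonconstant. For each of them, write the space as a tensor product whose first factor carries the variables that it involves. Pairing $U(f\otimes1)$ with a suitable vector in the second factor gives an operator $S$ between the first factors. It intertwines $M_p$ with $M_q$ and $M_p^*$ with $M_q^*$, and $S1\ne0$.

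Use the decomposition above on the first factors, with primes referring to $q$. Some block of $S$ from $H^0$ to $H'^{\,\nu'}$ is nonzero. By Theorem \ref{core}, there is a map $\gamma(y)=(t_ly_{\sigma(l)})_l$ in $\Gamma_e$ with
$$p_\red\circ\gamma=q_\red,\qquad w'^{\,\nu'}_{\sigma(l)}=w^0_l\ \text{ for all }l .$$
By (\ref{ratios}), the number $\Delta(\nu)=\prod_lr_l^\nu(1)$ increases strictly with each $\nu_j$. Hence $\Delta(0)=\Delta'(\nu')\ge\Delta'(0)$. The same argument for $U^*$ gives $\Delta'(0)\geq\Delta(0)$. Therefore $\nu'=0$.

Now $r_l^0=r'^{\,0}_{\sigma(l)}$. By (\ref{zero}), the largest $g_j$ with $j\in J_l$ equals the largest $g'_j$ with $j\in J'_{\sigma(l)}$. Cancel the corresponding factors in (\ref{ratios}) and repeat. This produces bijections $\pi:J_l\to J'_{\sigma(l)}$ with $g'_{\pi(j)}=g_j$. Choose $\tau_j\in\T$ with $\prod_{j\in J_l}\tau_j^{g_j}=t_l$. The substitution $z_j\mapsto\tau_jz_{\pi(j)}$ takes $p$ to $q$, and it extends to an element of $\Gamma_d$.
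\end{proof}

The proof of (1) works on any $H_w$ with $w$ admissible and $w_1=\dots=w_d$. This includes the Dirichlet space of the polydisk, for which $w_j(n)=n+1$.

Joint reducing subspaces of several polynomials require no new argument.

\begin{cor}\label{tuple}
Let $f_1,\dots,f_n$ be polynomials that together involve every variable. Then $\bigcap_i\V(f_i)=\V(p)$ for almost every linear combination $p=\sum c_if_i$.
\end{cor}
\begin{proof}
Outside finitely many hyperplanes in $c$, the support of $p$ is the union of the supports of the $f_i$. Thus $p=\sum_\beta a_\beta(c)y^\beta$ with fixed monomials $y_l$ and linear forms $a_\beta$. Outside a further null set, $|a_\beta(c)|=|a_{\beta'}(c)|$ only when $|a_\beta|\equiv|a_{\beta'}|$, in which case the two forms are proportional.

Fix such a $c$. If $\gamma\in\Gamma_e$ fixes $p_\red$, then $a_{\sigma\beta}(c)=t^\beta a_\beta(c)$ for all $\beta$. By the choice of $c$, the forms $a_{\sigma\beta}$ and $t^\beta a_\beta$ coincide. So $\gamma$ fixes every $f_i$, viewed as a polynomial in $y$. Hence the operators of Proposition \ref{struct} lie in every $\V(f_i)$. The opposite inclusion is clear.
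\end{proof}

\section{Geometric description of $\V(p)$ by local inverses}

On the unweighted space $L_a^2(\D^d)$, Proposition \ref{struct} takes a geometric form parallel to the results of \cite{DSZ,GH1} on the disk. Throughout this section $p$ involves every variable. Write
$$p(z)=\widetilde p(z_1^{g_1},\dots,z_d^{g_d}),\qquad G(p)=\{\gamma\in\Gamma_d:\widetilde p\circ\gamma=\widetilde p\,\}.$$
A \emph{monomial local inverse} of $p$ is a germ $\rho$ on $(\D\setminus\{0\})^d$ such that $p\circ\rho=p$ and
\begin{equation}\label{mono}
\rho_j(z)=\tau_j\,z_{\pi(j)}^{g_{\pi(j)}/g_j},\qquad j=1,\dots,d,
\end{equation}
with $\tau\in\T^d$ and $\pi$ a permutation. Equivalently, $\rho_j^{g_j}=t_jz_{\pi(j)}^{g_{\pi(j)}}$ for all $j$, where $t$ and $\pi$ define an element of $G(p)$.

Analytic continuation of $\rho$ gives finitely many germs at each point. Let $[\rho]$ denote this class. Following \cite{DSZ,HZ}, put
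$$\E_{[\rho]}f=\sum_{\varrho\in[\rho]}(f\circ\varrho)\,J\varrho ,$$
where $J\varrho$ is the complex Jacobian.

\begin{thm}\label{geo}
Let $p$ be a polynomial involving every variable, acting on $L^2_a(\D^d)$.
\begin{itemize}
\item[(1)] $\V(p)$ is the weakly closed linear span of the operators $\E_{[\rho]}$, where $\rho$ runs over the monomial local inverses of $p$.
\item[(2)] $\V(p)$ is a direct sum of full matrix algebras of order at most $d!$. Every reducing subspace of $M_p$ is an orthogonal sum of minimal ones.
\item[(3)] $\V(p)$ is finite dimensional if and only if $\supp p$ spans $\mathbb R^d$. In that case, with $\sigma_\gamma$ denoting the permutation of $\gamma$,
$$\dim\V(p)=\sum_{\gamma\in G(p)}\ \prod_{j=1}^d\gcd\big(g_j,g_{\sigma_\gamma(j)}\big),$$
and this is the number of classes $[\rho]$.
\end{itemize}
\end{thm}
\begin{proof}
(1) Use principal branches in (\ref{mono}), and write $\mathbf 1=(1,\dots,1)$. Then
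$$(z^n\circ\rho)\,J\rho=\operatorname{sgn}(\pi)\,\rho^{\,n+\mathbf 1}/z^{\mathbf 1}.$$
Continuation multiplies each $\rho_j$, independently, by all roots of unity of order dividing $g_j/\gcd(g_j,g_{\pi(j)})$. Summing over the branches removes the fractional powers. So there is a constant $c_\rho\neq0$ such that
\begin{equation}\label{Erho}
\E_{[\rho]}z^n=c_\rho\,\tau^{n+\mathbf 1}z^{n'},\qquad\text{where }\ \frac{n'_{\pi(j)}+1}{g_{\pi(j)}}=\frac{n_j+1}{g_j},
\end{equation}
if $n'$ has integer entries, and $\E_{[\rho]}z^n=0$ otherwise. Since $\|z^n\|^2=\prod_j(n_j+1)^{-1}$, we have $\|z^{n'}\|=\|z^n\|$. Thus $\E_{[\rho]}$ is a multiple of a partial isometry, and (\ref{Erho}) shows that its adjoint is a multiple of $\E_{[\rho^{-1}]}$. Both operators commute with $M_p$, so $\E_{[\rho]}\in\V(p)$.

Conversely, take an operator $U_{\gamma,\nu,\nu'}$ from Proposition \ref{struct}, with $\gamma(y)=(t_ly_{\sigma(l)})_l$. For $\lambda=0$,
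$$w_l^\nu(m)=\prod_{j\in J_l}\frac{\xi_j}{m+\xi_j},\qquad\xi_j=\frac{\nu_j+1}{g_j}.$$
Let $\xi'$ be defined from $\nu'$ in the same way. Comparing poles in $w^{\nu'}_{\sigma(l)}=w^\nu_l$ gives a permutation $\pi$ with $\pi(J_l)=J_{\sigma(l)}$ and $\xi'_{\pi(j)}=\xi_j$. Choose $\tau\in\T^d$ with $\prod_{j\in J_l}\tau_j^{g_j}=t_l$, and define $\rho$ by (\ref{mono}). Then $y_l\circ\rho=t_ly_{\sigma(l)}$, so $\rho$ is a monomial local inverse.

By (\ref{Erho}), $U_{\gamma,\nu,\nu'}$ is a multiple of $\E_{[\rho]}P^\nu$, where $P^\nu$ is the projection onto $H^\nu$. This projection is the integral of $\overline\zeta^{\,\nu}C_\zeta$ over the compact group of rotations $\zeta$ fixing every $y_l$. Each $\E_{[\rho]}C_\zeta$ is a multiple of $\E_{[\zeta\rho]}$. This proves (1).

(2) For $n\in\Z_+^d$, consider the span of those $z^m$ for which $((m_j+1)/g_j)_j$ is a rearrangement of $((n_j+1)/g_j)_j$. These spaces have dimension at most $d!$, and the distinct ones form an orthogonal decomposition of $L_a^2(\D^d)$. By (1) and (\ref{Erho}), each is invariant under $\V(p)$. So $\V(p)$ has a separating family of normal representations of dimension at most $d!$, and (2) follows.

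(3) If $\supp p$ does not span $\mathbb R^d$, then the group it generates has infinitely many cosets. The monomials with exponents in any one coset span a nonzero reducing subspace. Hence $\V(p)$ is infinite dimensional.

If $\supp p$ spans $\mathbb R^d$, then each $J_l$ is a single point, $p_\red=\widetilde p$, and $G(p)$ is finite. Also, $\mathcal N=\{\nu:0\le\nu_j<g_j\}$. The operators $U_{\gamma,\nu,\nu'}$ are linearly independent, since distinct maps $\gamma$ give independent composition operators. For a given $\gamma\in G(p)$, the pairs $(\nu,\nu')$ that occur correspond to the choices of
$$\xi_j\in(0,1]\cap g_j^{-1}\Z\cap g_{\sigma_\gamma(j)}^{-1}\Z,\qquad j=1,\dots,d .$$
There are $\prod_j\gcd(g_j,g_{\sigma_\gamma(j)})$ such choices, which gives the formula. Finally, the $g_j$ possible germs $\rho_j$ over $\gamma$ fall into $\gcd(g_j,g_{\sigma_\gamma(j)})$ classes under continuation. So the same sum counts the classes $[\rho]$.
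\end{proof}

\begin{exam}
Let $p=z_1^m+\alpha z_2^n$ with $\alpha\ne0$. Then $\widetilde p=z_1+\alpha z_2$. If $|\alpha|\ne1$, the group $G(p)$ is trivial and $\dim\V(p)=mn$. If $|\alpha|=1$, it also contains $(z_1,z_2)\mapsto(\alpha z_2,\overline\alpha z_1)$, and
$$\dim\V(p)=mn+\gcd(m,n)^2 .$$
This agrees with the result of Dan and Huang \cite{DH}.
\end{exam}

\begin{exam}
If all $g_j$ equal $1$ and $\supp p$ spans $\mathbb R^d$, then $\V(p)$ is the group algebra of $G(p)$. Thus $\V(z_1+\dots+z_d)$ is the group algebra of the symmetric group $S_d$, and $\V(z_1z_2+z_2z_3+z_3z_1)$ is that of $S_3\times\Z/2\Z$. Multiplication by $z_1+z_2+z_1z_2^2$ is irreducible.
\end{exam}

\begin{rem}
The description depends on both the space and the domain. On the Hardy space $H^2(\D^2)$, where (W1) fails, $M_{z_1z_2}$ is a shift of infinite multiplicity. So Theorem \ref{geo}(2) has no counterpart there.

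On the Bergman space of the unit ball in $\C^2$, take $p=z_1^2z_2$. The formula $\|z^n\|^2=2\,n_1!\,n_2!/(n_1+n_2+2)!$ shows that
$$z_1^2p^m\mapsto\sqrt2\,z_1z_2p^m,\qquad m\ge0,$$
defines a partial isometry in $\V(p)$. The automorphisms of the ball that fix $p$ are diagonal rotations, and this operator is not in the algebra they generate. We do not treat the Hardy space, the ball or nonpolynomial symbols in this paper.
\end{rem}

\begin{thebibliography}{GHLZ}
\bibitem[DH]{DH} H. Dan and H. Huang, Multiplication operators defined by a class of polynomials on $L^2_a(\D^2)$, \emph{Integral Equations Operator Theory} 80 (2014), 581--601.
\bibitem[DPW]{DPW} R. Douglas, M. Putinar and K. Wang, Reducing subspaces for analytic multipliers of the Bergman space, \emph{J. Funct. Anal.} 263 (2012), 1744--1765.
\bibitem[DSZ]{DSZ} R. Douglas, S. Sun and D. Zheng, Multiplication operators on the Bergman space via analytic continuation, \emph{Adv. Math.} 226 (2011), 541--583.
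\bibitem[GHLZ]{GHLZ} D. Guo, H. Huang, S. Li and X. Zhao, A new perspective on Riemann surfaces and von Neumann algebras via thin Blaschke products, arXiv:2611.00933.
\bibitem[GH1]{GH1} K. Guo and H. Huang, Geometric constructions of thin Blaschke products and reducing subspace problem, \emph{Proc. London Math. Soc.} 109 (2014), 1050--1091.
\bibitem[GH2]{GH2} K. Guo and H. Huang, \emph{Multiplication Operators on the Bergman Space}, Lecture Notes in Math. 2145, Springer, 2015.
\bibitem[GW1]{GW1} K. Guo and X. Wang, Reducing subspaces of tensor products of weighted shifts, \emph{Sci. China Math.} 59 (2016), 715--730.
\bibitem[GW2]{GW2} K. Guo and X. Wang, The graded structure induced by operators on a Hilbert space, \emph{J. Math. Soc. Japan} 70 (2018), 853--875.
\bibitem[HZ]{HZ} H. Huang and D. Zheng, Multiplication operators on the Bergman space of bounded domains, arXiv:1511.01678.
\bibitem[LZ]{LZ} Y. Lu and X. Zhou, Invariant subspaces and reducing subspaces of weighted Bergman space over bidisk, \emph{J. Math. Soc. Japan} 62 (2010), 745--765.
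\bibitem[Ri]{Ri} J. F. Ritt, Prime and composite polynomials, \emph{Trans. Amer. Math. Soc.} 23 (1922), 51--66.
\bibitem[SL]{SL} Y. Shi and Y. Lu, Reducing subspaces for Toeplitz operators on the polydisk, \emph{Bull. Korean Math. Soc.} 50 (2013), 687--696.
\bibitem[T]{T} J. Thomson, The commutant of a class of analytic Toeplitz operators, \emph{Amer. J. Math.} 99 (1977), 522--529.
\bibitem[Ti]{Ti} A. Tikaradze, Multiplication operators on the Bergman spaces of pseudoconvex domains, \emph{New York J. Math.} 21 (2015), 1327--1345.
\bibitem[WDH]{WDH} X. Wang, H. Dan and H. Huang, Reducing subspaces of multiplication operators with the symbol $\alpha z^k+\beta w^l$ on $L^2_a(\D^2)$, \emph{Sci. China Math.} 58 (2015), 2167--2180.
\end{thebibliography}
\end{document}
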